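\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[top=28mm,bottom=25mm,left=25mm,right=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cDb}{\overline{\mathcal D}}
\newcommand{\hB}{\widehat B}
\newcommand{\hD}{\widehat D}

\begin{document}

\title{Biharmonic maps of degree one from flat tori to the $2$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Eells and Wood, no map of degree $\pm1$ from a torus to the $2$-sphere is harmonic. Whether these homotopy classes contain biharmonic maps is a basic existence question for the bienergy. In this paper, we answer it in the affirmative. Every flat torus outside a compact subset of the moduli space admits a smooth proper biharmonic map of degree one to the round sphere. Consequently, every homotopy class of maps from such a torus to $\C P^n$ contains a proper biharmonic map. On rectangular tori, the number of distinct solutions of degree one tends to infinity with the ratio of the sides.
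\end{abstract}

\maketitle

\section{Introduction}

Let $u\colon M\to N$ be a smooth map from a closed Riemannian manifold, with tension field $\tau(u)$. Its energy and its bienergy are
\[
E(u)=\frac12\int_M|du|^2,\qquad E_2(u)=\frac12\int_M|\tau(u)|^2 .
\]
Higher order energies were proposed by Eells and Sampson \cite{ES} and by Eells and Lemaire \cite{EL}, and the variational formulas for $E_2$ are due to Jiang \cite{Jiang}. The critical points of $E_2$ are the biharmonic maps. The harmonic maps are its zeros, and the other critical points are said to be proper.

For isometric immersions the biharmonic equation is overdetermined, and much of the theory concerns rigidity. For example, biharmonic hypersurfaces in space forms of nonpositive curvature are minimal \cite{FHY}. In complex space forms of complex dimension $2$, Sasahara \cite{Sasahara} classified the proper biharmonic Lagrangian surfaces with constant mean curvature. Fu, Luo and Oniciuc \cite{FLO} recently classified those with constant Gaussian curvature. In both cases one finds only two flat tori in $\C P^2$. Being Lagrangian, these tori are null-homotopic.

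For general maps, a principal motivation is to find canonical representatives of homotopy classes which contain no harmonic map. The standard example of such a class is due to Eells and Wood \cite{EW}: for any choice of metrics, there is no harmonic map of degree $\pm1$ from a torus to $\Sp=\C P^1$. Montaldo and Oniciuc \cite{MO} put forward this example as a test for biharmonic maps. Wang, Ou and Yang \cite{WOY} studied whether a biharmonic map of degree $\pm1$ exists, and showed that a large family of maps contains none. To our knowledge, the question has remained open. Minimization cannot settle it, since the infimum of $E_2$ in these classes is zero and is not attained.

We prove that such maps exist, with a flat metric on the torus and the unit round metric on the sphere. After scaling its shortest closed geodesic to length $2\pi$, any flat torus takes the form
\[
T_{L,\theta}=\C/\left(2\pi i\,\Z+(L+i\theta)\Z\right),\qquad L\ge\sqrt3\,\pi,\quad\theta\in\R .
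\]
The tori with $L\le L_0$ form a compact subset of the moduli space.

\begin{theorem}\label{T1}
There is a constant $L_0$ such that, for all $L\ge L_0$ and all $\theta$, there exists a smooth proper biharmonic map $u\colon T_{L,\theta}\to\Sp$ of degree one. As $L\to\infty$, these maps satisfy
\[
E(u)=4\pi+O(L^{-1}),\qquad E_2(u)=\left(48\pi^3+o(1)\right)L^{-3},
\]
uniformly in $\theta$.
\end{theorem}

By composing with coverings and totally geodesic embeddings, we reach the other homotopy classes.

\begin{corollary}\label{C1}
If $L\ge L_0$ and $n\ge1$, then every homotopy class of maps $T_{L,\theta}\to\C P^n$ contains a proper biharmonic map.
\end{corollary}

\begin{corollary}\label{C2}
There is an integer $d_0$ such that every flat torus admits proper biharmonic maps to $\Sp$ of every degree $d$ with $|d|\ge d_0$.
\end{corollary}

On rectangular tori, a reflection symmetry gives many solutions.

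\begin{theorem}\label{T2}
For every integer $N\ge1$ and all sufficiently large $L$, there are $N$ proper biharmonic maps $T_{L,0}\to\Sp$ of degree one with pairwise distinct bienergies.
\end{theorem}

\begin{remark}
The constant $L_0$ comes from compactness arguments and is not explicit. We do not decide whether every flat torus, for instance the square one, admits a biharmonic map of degree one.
\end{remark}

The map in Theorem~\ref{T1} is a mountain pass, in the sense of Ambrosetti and Rabinowitz \cite{AR}, between two almost harmonic maps. One is a constant map with a small bubble attached, and the other is a map onto a great circle with a small bubble attached. Our path between them resembles a phase slip in a thin superconducting ring \cite{LA}. Almost harmonic maps of the first kind were analyzed by Rupflin \cite{Rupflin}.

The main difficulty is that $E_2$ does not prevent bubbling. As in Topping's work on the harmonic map flow \cite{Topping}, we control the antiholomorphic part of $du$ by the tension field. We then deform maps only by M\"obius transformations of the target which depend on the point of the domain. The resulting Palais--Smale sequences may lose degree, but they lose no bienergy. A sharp estimate of the min-max level then excludes the loss of degree.

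Section~2 contains the basic identities, the compactness result and the mountain pass argument. Theorem~\ref{T1} is proved in Section~3. The two corollaries and Theorem~\ref{T2} are proved in Section~4.

\section{Some basic results on the bienergy of maps from flat tori}

Let $T=T_{L,\theta}$ with $L\ge2\pi$, and write $z=x+iy$, $\Delta=\partial_x^2+\partial_y^2$ and $\bar\partial=\partial_x+i\partial_y$. Constants $C$ do not depend on $L$ or $\theta$, unless the torus is said to be fixed. Let $[f](x)$ denote the mean of $f$ over the circle $\{x=\mathrm{const}\}$. The Poincar\'e, Ladyzhenskaya and one-dimensional Sobolev inequalities give
\begin{equation}\label{Sob}
\begin{gathered}
\|f-[f]\|_2\le\|f_y\|_2,\qquad \|f\|_4^2\le C\|f\|_2\|f\|_{H^1},\\
\|[f]\|_\infty^2\le C\left(\|f\|_2\|df\|_2+L^{-1}\|f\|_2^2\right).
\end{gathered}
\end{equation}

We also need logarithmic cutoffs. Fix a smooth function $\chi\colon\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. If $r$ is the distance to a given point and $0<\rho<1/2$, put $\chi_\rho=\chi(\log r/\log\rho)$. Then $\chi_\rho=1$ for $r\le\rho^2$, $\chi_\rho=0$ for $r\ge\rho$, and $|d^j\chi_\rho|\le Cr^{-j}|\log r|^{-1}$ for $j=1,2$. By Hardy's inequality $\int_{r<1/2}|f|^2(r\log r)^{-2}\le C\|f\|_{H^1}^2$, we have
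\begin{equation}\label{Hardy}
\lim_{\rho\to0}\big\||d\chi_\rho|f\big\|_2=0\qquad\text{for every }f\in H^1.
\end{equation}
If the centre lies on $\{x=0\}$, the same bounds give
\begin{equation}\label{xchi}
|d(x\chi_\rho)|\le C,\qquad \lim_{\rho\to0}\|x\chi_\rho\|_{H^2}=0 .
\end{equation}

The space $\mathcal H=H^2(T,\Sp)$ is a closed Hilbert submanifold of $H^2(T,\R^3)$. Smooth maps are dense in it, the degree is locally constant on it, and $E_2$ is smooth. It therefore suffices to check the identities below for smooth maps. For $u\in\mathcal H$, let $\nabla$ be the pull-back connection and let $Jv=u\times v$. We set
\[
\tau=\Delta u+|du|^2u,\qquad \Psi=u_x+Ju_y,\qquad B(u)=\int_T|\tau|^2,\qquad D(u)=\int_T|\Psi|^2 .
\]
Thus $B=2E_2$, and $\Psi=0$ exactly when $u$ is holomorphic. The Jacobian $j=\langle Ju_x,u_y\rangle$ satisfies $|\Psi|^2=|du|^2-2j$, so that
\begin{equation}\label{deg}
\int_T|du|^2=8\pi\deg u+D(u).
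\end{equation}
With $\cD=\nabla_x-J\nabla_y$ and $\cDb=\nabla_x+J\nabla_y$, we have
\begin{equation}\label{tau}
\cD\Psi=\tau,\qquad \partial_x\Psi-\partial_y(J\Psi)=\tau-|\Psi|^2u .
\end{equation}
In the second identity, and in the expression $d\Psi$, we regard $\Psi$ as an $\R^3$-valued function.

\begin{lemma}\label{LPsi}
There is $\delta_0\in(0,8\pi)$ such that every $u\in\mathcal H$ with $D(u)\le\delta_0$ satisfies
\[
\int_T\left(|d\Psi|^2+|du|^2|\Psi|^2+|\Psi|^4\right)\le C\left(B+D^3+L^{-1}D^2\right).
\]
\end{lemma}

\begin{proof}
Since $[\nabla_x,\nabla_y]=-jJ$, integration by parts gives
\[
B=\int_T|\cD\Psi|^2=\int_T\left(|\nabla\Psi|^2+j|\Psi|^2\right)
=\int_T\left(|\nabla\Psi|^2+\tfrac12|du|^2|\Psi|^2-\tfrac12|\Psi|^4\right).
\]
Hence $Q=\int_T(|\nabla\Psi|^2+|du|^2|\Psi|^2)$ satisfies $\|d\Psi\|_2^2\le Q\le2B+\|\Psi\|_4^4$. Applying \eqref{Sob} to $\Psi-[\Psi]$ and to $[\Psi]$, we find
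\[
\|\Psi\|_4^4\le C\left(DQ+D^{3/2}Q^{1/2}+L^{-1}D^2\right).
\]
For small $\delta_0$, the result follows from Young's inequality.
\end{proof}

\begin{lemma}\label{Lreg}
Every critical point $u\in\mathcal H$ of $B$ is smooth, and a bound for $\|du\|_{H^1}$ gives bounds for all derivatives of $u$. Moreover, there is $\delta_1>0$, independent of $L$ and $\theta$, such that $u_y=0$ whenever $\deg u=0$ and $B(u)+D(u)\le\delta_1$.
\end{lemma}

\begin{proof}
For a tangent field $v$ we have $dB_u(v)=2\int\langle\tau,\Delta v+|du|^2v\rangle$. Taking $v=\xi-\langle\xi,u\rangle u$ with $\xi$ smooth, we obtain the system
\begin{equation}\label{EL}
\Delta u=\tau-|du|^2u,\qquad \Delta\tau=F_0+\sum_i\partial_iF_i,
\end{equation}
where
\[
F_0=|\tau|^2u-|du|^2\tau+2\sum_i\langle\tau,\partial_iu\rangle\partial_iu,\qquad F_i=-2\langle\tau,\partial_iu\rangle u .
\]
Since $\tau\in L^2$ and $du\in L^q$ for all $q<\infty$, we have $F_0\in L^1$ and $F_i\in L^p$ for all $p<2$. Hence $\tau\in W^{1,p}$ for all $p<2$, and therefore $u\in W^{2,q}$ for all $q<\infty$. From here on, each use of \eqref{EL} gains one derivative. This proves the first assertion. Using interior estimates on unit discs, the same steps give
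\[
\|du\|_\infty+\|\tau\|_\infty\le C\|du\|_{H^1}\qquad\text{if }\|du\|_{H^1}\le1.
\]

Now suppose that $\deg u=0$ and $B+D\le\delta_1$. By \eqref{deg} and \eqref{Sob},
\[
\|du\|_{H^1}\le D^{1/2}+\|\Delta u\|_2\le D^{1/2}+B^{1/2}+CD^{1/2}\|du\|_{H^1}.
\]
Thus $\varepsilon=\|du\|_\infty+\|\tau\|_\infty\le C\delta_1^{1/2}$ if $\delta_1$ is small. The functions $u_y$ and $\tau_y$ have mean zero on each circle, so the Poincar\'e inequality applies to them. Differentiating \eqref{EL} in $y$ gives
\[
|\Delta u_y|\le|\tau_y|+C\varepsilon(|u_y|+|du_y|),\qquad
|\partial_yF_0|+|\partial_yF_i|\le C\varepsilon(|\tau_y|+|u_y|+|du_y|).
\]
The first inequality yields $\|u_y\|_{H^1}\le C\|\tau_y\|_2$. Testing the equation for $\tau_y$ with $\tau_y$ then yields $\|d\tau_y\|_2^2\le C\varepsilon\|d\tau_y\|_2^2$. For small $\delta_1$, we conclude that $\tau_y=0$ and $u_y=0$.
\end{proof}

\begin{lemma}\label{Lfin}
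Let $K>0$. On the biharmonic maps $\gamma\colon\R/\Z\to\Sp$ with $\int(|\gamma'|^2+|\tau(\gamma)|^2)\le K$, the integral $\int|\tau(\gamma)|^2$ takes only finitely many values.
\end{lemma}

\begin{proof}
This is the usual Morse--Sard argument for analytic functions. The maps in question solve a real analytic ordinary differential equation of order four. Consider the open set of $3$-jets at $0$ whose solutions exist on $[0,1]$. The jets of the $1$-periodic solutions form a real analytic subset of it, which is a locally finite union of connected analytic submanifolds \cite{BM}. The bienergy is constant on each of these submanifolds, since each is a smooth family of critical points. By Lemma~\ref{Lreg}, applied on a fixed torus, the maps in the statement form a compact family in $C^\infty$. Their jets therefore meet only finitely many of the submanifolds.
\end{proof}

We now introduce the variations to be used. For $\xi=\alpha+i\beta\in\C^3$, consider the holomorphic vector field
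\[
Y_\xi(u)=\alpha-\langle\alpha,u\rangle u+u\times\beta
\]
on $\Sp$. It satisfies $Y_{i\xi}=JY_\xi$ and $\nabla_hY_\xi=-Y_{(\xi\cdot u)h}$, where the dot is the complex bilinear product. If $\xi$ is allowed to depend on the point of $T$, it follows that
\begin{equation}\label{dbarY}
\cDb Y_\xi=Y_{\bar\partial\xi-(\xi\cdot u)\Psi},\qquad |\nabla Y_\xi|\le C(|d\xi|+|\xi||du|).
\end{equation}
Under a variation of $u$ with velocity $v$, the covariant derivative of $\Psi$ is $\cDb v$. Differentiating $\tau=\cD\Psi$, we obtain
\begin{equation}\label{dB}
dB_u(v)=2\int_T\langle\tau,\mathcal L_uv\rangle,\qquad
\mathcal L_uv=\cD\cDb v+R(v,u_x)\Psi-JR(v,u_y)\Psi,
\end{equation}
where $R$ is the curvature tensor of $\Sp$. In particular,
\begin{equation}\label{LY}
|\mathcal L_uY_\xi-Y_{\Delta\xi}|\le C|d\xi||du|+C|\xi|\left(|d\Psi|+|du||\Psi|\right).
\end{equation}
The term $|du|^2$ does not occur on the right-hand side, and this is what makes the fields $Y_\xi$ usable in the presence of bubbles. Define
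\[
\Theta(u)=\sup\left\{|dB_u(Y_\xi(u))|:\ \xi\in H^2(T,\C^3),\ \|\xi\|_{H^2}\le1\right\}.
\]

\begin{proposition}\label{Pcomp}
Fix the torus $T$. Let $u_n\in\mathcal H$ be maps of degree one with
\[
D(u_n)\le\delta\le\delta_0,\qquad B(u_n)\to c,\qquad \Theta(u_n)\to0 .
\]
Then a subsequence converges weakly in $H^1$ to a smooth biharmonic map $u$ with $B(u)=c$, $D(u)\le\delta$ and $\deg u\in\{0,1\}$.
\end{proposition}

\begin{proof}
By \eqref{deg} and Lemma~\ref{LPsi},
\begin{equation}\label{bounds}
\|du_n\|_2+\|\tau_n\|_2+\|\Psi_n\|_{H^1}+\big\||du_n|\Psi_n\big\|_2\le C .
\end{equation}
After passing to a subsequence, $u_n\to u$ weakly in $H^1$ and almost everywhere, and $\Psi_n\to\Psi=\Psi(u)$ weakly in $H^1$ and strongly in every $L^q$ with $q<\infty$.

\smallskip\noindent\textbf{Step 1.} The limit belongs to $\mathcal H$.

We use the standard small energy estimate \cite{Struwe}. For a cutoff function $\zeta$, the embedding $W^{1,1}\subset L^2$ applied to $\zeta|du_n|^2$ gives
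\[
\int\zeta^2|du_n|^4\le C\int_{\operatorname{supp}\zeta}|du_n|^2\cdot\int\left(\zeta^2|d^2u_n|^2+|d\zeta|^2|du_n|^2\right).
\]
Together with $|\Delta u_n|\le|\tau_n|+|du_n|^2$, this bounds $u_n$ in $H^2_{\rm loc}$ on any disc where the energy is below an absolute constant. Hence, for a subsequence, there is a finite set $Z$ such that $u_n\to u$ weakly in $H^2_{\rm loc}(T\setminus Z)$ and strongly in $W^{1,4}_{\rm loc}(T\setminus Z)$. If $\tau\in L^2(T)$ is the weak limit of $\tau_n$, then $\Delta u+|du|^2u=\tau$ outside $Z$. This equation holds weakly on all of $T$, since $u\in H^1$ and points have zero capacity.

Sharp and Topping \cite[Theorem~1.1]{ST} proved the following: a weak $H^1$ solution of $-\Delta u=\Omega\cdot\nabla u+f$ on a disc, with $\Omega\in L^2$ antisymmetric and $f\in L^p$ for some $1<p<2$, belongs to $W^{2,p}_{\rm loc}$. We apply this with $\Omega^{ab}=u^a\nabla u^b-u^b\nabla u^a$. It follows that $du\in L^4$, and then that $u\in\mathcal H$ and $\tau=\tau(u)$.

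\smallskip\noindent\textbf{Step 2.} We have $\tau_n\to\tau$ strongly in $L^2_{\rm loc}(T\setminus Z)$.

Let $\zeta\in C_c^\infty(T\setminus Z)$ and $\xi_n=\zeta(u_n-u)$. This sequence is bounded in $H^2$ and tends to zero in $W^{1,4}$. Since $\Theta(u_n)\to0$, formulas \eqref{dB} and \eqref{LY} give $\int\langle\tau_n,\Delta\xi_n\rangle\to0$. Also $\Delta\xi_n-\zeta(\tau_n-\tau)\to0$ in $L^2$. Thus $\int\zeta|\tau_n|^2\to\int\zeta|\tau|^2$, as required.

\smallskip\noindent\textbf{Step 3.} No bienergy concentrates on $Z$.

Let $U$ be a disc of radius $r_0$ about a point of $Z$. The Cauchy transform $\mathcal C\colon L^4(U)\to W^{1,4}(U)$ is a bounded right inverse of $\bar\partial$, and $\|\mathcal Cf\|_\infty\le Cr_0^{1/2}\|f\|_4$. By \eqref{bounds}, we can fix $r_0$ so small that $\xi\mapsto\mathcal C((\xi\cdot u_n)\Psi_n)$ has norm at most $1/2$ on $L^\infty(U,\C^3)$ for all $n$.

Let $\chi_\rho$ be centred at the same point, with $\rho<r_0/2$. A Neumann series gives a solution of
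\[
\bar\partial\xi_n-(\xi_n\cdot u_n)\Psi_n=\chi_\rho\Psi_n\quad\text{on }U
\]
such that
\begin{equation}\label{xin}
\|\xi_n\|_\infty+\|\xi_n\|_{W^{1,4}}\le C\|\chi_\rho\Psi_n\|_4\le C\rho^{1/4}.
\end{equation}
The last inequality uses the $L^8$ bound for $\Psi_n$.

Fix $\zeta\in C_c^\infty(U)$ equal to $1$ on the concentric disc of radius $r_0/2$. For fixed $\rho$, estimates \eqref{bounds} and \eqref{xin} show that $\bar\partial(\zeta\xi_n)$ is bounded in $H^1$. Hence $\zeta\xi_n$ is bounded in $H^2$, and $v_n=Y_{\zeta\xi_n}(u_n)$ satisfies $dB_{u_n}(v_n)\to0$. By \eqref{dbarY},
\[
\cDb v_n=\chi_\rho\Psi_n+Y_{(\bar\partial\zeta)\xi_n}.
\]
Applying $\cD$ and using \eqref{tau}, \eqref{dbarY}, \eqref{dB}, \eqref{bounds} and \eqref{xin}, we get
\[
\|\mathcal L_{u_n}v_n-\chi_\rho\tau_n\|_2\le C\big\||d\chi_\rho|\Psi_n\big\|_2+C\rho^{1/4},
\]
with $C$ independent of $n$ and $\rho$. Therefore
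\[
\limsup_{n\to\infty}\int\chi_\rho|\tau_n|^2\le C\big\||d\chi_\rho|\Psi\big\|_2+C\rho^{1/4}.
\]
By \eqref{Hardy}, the right-hand side tends to zero with $\rho$.

\smallskip\noindent\textbf{Step 4.} Conclusion.

Steps 2 and 3 show that $\tau_n\to\tau$ in $L^2(T)$, so $B(u)=c$. For smooth $\xi$, the fields $\mathcal L_{u_n}Y_\xi(u_n)$ are bounded in $L^2(T)$ by \eqref{LY} and \eqref{bounds}. They converge weakly to $\mathcal L_uY_\xi(u)$ away from $Z$, and hence in $L^2(T)$. Thus $dB_u(Y_\xi(u))=0$. These fields are dense in $T_u\mathcal H$, so $u$ is a critical point of $B$. It is smooth by Lemma~\ref{Lreg}.

Finally, $D(u)=\lim D(u_n)\le\delta<8\pi$. By \eqref{deg} and the lower semicontinuity of the energy,
\[
0\le8\pi\deg u+D(u)\le8\pi+D(u).
\]
Hence $\deg u\in\{0,1\}$.
\end{proof}

We work in classes of symmetric maps, as in \cite{Palais}. Put $\sigma_1=\operatorname{diag}(1,-1,-1)$ and $\sigma_2=\operatorname{diag}(1,1,-1)$, and define
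\[
(S_1u)(z)=\sigma_1u(-z),\qquad (S_2u)(z)=\sigma_2u(\bar z).
\]
The involution $S_2$ is used only when $\theta=0$. Let $\mathcal X_\iota$, for $\iota=1,2$, be the set of maps of degree one in $\mathcal H$ which are fixed by $S_\iota$.

\begin{proposition}\label{Pmp}
Let $u^+,u^-\in\mathcal X_\iota$ be joined by a path in $\mathcal X_\iota$, and let $c$ be the infimum of $\max B$ over all such paths. Suppose that $c>\max B(u^\pm)$. Suppose also that, for some $c'>c$ and $\delta\le\delta_0$, every such path with $\max B\le c'$ lies in $\{D\le\delta\}$. Then there is a smooth $S_\iota$-invariant biharmonic map $u$ with $B(u)=c$, $D(u)\le\delta$ and $\deg u\in\{0,1\}$.
\end{proposition}

\begin{proof}
The torus is fixed in this proof. If the conclusion fails, Proposition~\ref{Pcomp} gives $\varepsilon\in(0,c'-c)$ such that $\Theta>\varepsilon$ on the closed set
\[
\mathcal A=\{u\in\mathcal X_\iota:\ D(u)\le\delta,\ |B(u)-c|\le\varepsilon\},
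\]
and such that $u^\pm\notin\mathcal A$.

Let the involutions act on $H^2(T,\C^3)$ by $(S_1\xi)(z)=\sigma_1\xi(-z)$ and $(S_2\xi)(z)=\sigma_2\overline{\xi(\bar z)}$. Then $S_\iota(Y_\xi(u))=Y_{S_\iota\xi}(S_\iota u)$. Since $B$ is invariant, averaging shows that for $u\in\mathcal X_\iota$ the supremum defining $\Theta(u)$ may be taken over invariant $\xi$. For such $\xi$, the field $Y_\xi$ is tangent to $\mathcal X_\iota$.

Each point of $\mathcal A$ thus has a neighbourhood, not containing $u^\pm$, on which $dB(Y_\xi)<-\varepsilon$ for one invariant $\xi$ of norm at most $1$. On $\mathcal X_\iota\setminus\mathcal A$ we take $\xi=0$. A partition of unity gives a locally Lipschitz map $u\mapsto\xi(u)$ with $\|\xi(u)\|_{H^2}\le1$ and $\xi(u^\pm)=0$. Along the flow $\dot u=Y_{\xi(u)}(u)$, the functional $B$ does not increase, and on $\mathcal A$ it decreases at rate at least $\varepsilon$.

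Since $|u|=1$, the product estimate $\|fg\|_{H^2}\le C(\|f\|_\infty\|g\|_{H^2}+\|f\|_{H^2}\|g\|_\infty)$ gives $\|\dot u\|_{H^2}\le C\|u\|_{H^2}$. By Gronwall's inequality, the flow exists for all positive times.

Apply the flow to a path with $\max B\le c+\varepsilon$. The deformed paths satisfy the same bound, so they stay in $\{D\le\delta\}$. At time $2$ we obtain a path with $\max B\le c-\varepsilon$, which contradicts the definition of $c$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We use the normalized functionals
\[
\hD=\frac{L}{2\pi}D,\qquad \hB=\frac{L^3}{2\pi}B .
\]
For a map of the form $u=\gamma(x/L)$ they equal $\int_0^1|\gamma'|^2$ and $\int_0^1|\tau(\gamma)|^2$. All statements about large $L$ are uniform in $\theta$.

The proof runs as follows. We first describe the limit of maps with bounded $\hD$ and $\hB$ as $L\to\infty$. This gives a barrier, which supplies the bound for $D$ required in Proposition~\ref{Pmp}. Next, we construct a path on which $\hB<48\pi^2$, and show that the min-max level tends to $48\pi^2$. A critical point of degree zero would depend only on $x$, and its level would lie in the finite set of Lemma~\ref{Lfin}. This is impossible for levels which tend to $48\pi^2$ strictly from below.

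For $u\in\mathcal H$ and $t\in\R/\Z$, put
\[
\gamma_u(t)=[u](Lt),\qquad P_u(t)=L\,[\Psi](Lt).
\]

\begin{proposition}\label{Plim}
Let $L_n\to\infty$, and let $u_n\in H^2(T_{L_n,\theta_n},\Sp)$ have degree one, with $\hD(u_n)\to d<\infty$ and $\hB(u_n)\to b<\infty$. After passing to a subsequence, the following hold.
\begin{enumerate}
\item[(i)] $P_{u_n}$ converges uniformly to some $P\in H^1(\R/\Z,\R^3)$, and $p=|P|$ satisfies
\[
\int_0^1p^2=d,\qquad\int_0^1(p')^2\le b .
\]
\item[(ii)] If $p$ has no zero, then $\gamma_{u_n}$ converges uniformly to a closed curve $\gamma$ in $\Sp$ with $\gamma'=P$ and $\int_0^1|\gamma\times\gamma''|^2\le b$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $n$. By \eqref{Sob}, \eqref{deg} and Lemma~\ref{LPsi},
\begin{equation}\label{small}
\begin{gathered}
\|\Psi-[\Psi]\|_2+\|d\Psi\|_2+\big\||du|\Psi\big\|_2+\|\Psi\|_4^2=O(L^{-3/2}),\\
\|u-[u]\|_2+\|du\|_2=O(1).
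\end{gathered}
\end{equation}
Hence $P_u$ is bounded in $H^1(\R/\Z)$, and $\int|P_u|^2=\hD+O(L^{-2})$. A subsequence converges weakly in $H^1$ and uniformly to some $P$ with $\int|P|^2=d$.

The functions $A_u(t)=L^2[\tau](Lt)$ satisfy $\int|A_u|^2\le\hB$. We may assume that they converge weakly to some $A$, and then $\int|A|^2\le b$. Averaging \eqref{tau} over the circles gives
\begin{equation}\label{Pprime}
P_u'=A_u-L^2\big[|\Psi|^2u\big](Lt).
\end{equation}
Since $\langle u,[\Psi]\rangle=\langle u,[\Psi]-\Psi\rangle$, it follows that
\[
\int_0^1|\langle P_u,P_u'-A_u\rangle|\,dt\le L^2\|\Psi\|_4^2\,\|\Psi-[\Psi]\|_2=O(L^{-1}).
\]
Thus $\langle P,P'\rangle=\langle P,A\rangle$. Since $p'=0$ almost everywhere on $\{p=0\}$, we get $|p'|\le|A|$ almost everywhere. This proves (i).

Suppose that $p_0=\min p>0$, and let $G=\{|\Psi|\ge p_0/(4L)\}\subset T$. For large $n$ we have $|[\Psi]|\ge p_0/(2L)$. By \eqref{small}, both $\int_G|du|^2$ and the area of $T\setminus G$ are $O(L^{-1})$. Applying the Cauchy--Schwarz inequality separately on $G$ and on $T\setminus G$, we obtain
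\[
\int_T|u-[u]|\,|u_y|=O(L^{-1/2}).
\]
Now $[u]'=[\Psi]-[(u-[u])\times u_y]$, so $\gamma_u'-P_u\to0$ in $L^1$. Hence a subsequence of $\gamma_u$ converges uniformly to a closed curve $\gamma$ with $\gamma'=P$. This curve lies in $\Sp$, because $|\gamma_u|\le1$ and
\[
\int_0^1(1-|\gamma_u|^2)\,dt=\frac{\|u-[u]\|_2^2}{2\pi L}\longrightarrow0.
\]
Finally, \eqref{Pprime} gives
\[
\int_0^1|\gamma_u\times(P_u'-A_u)|\,dt\le L\|\Psi\|_4^2\,\|u-[u]\|_2=O(L^{-1/2}).
\]
Therefore $\gamma\times\gamma''=\gamma\times A$, which proves (ii).
\end{proof}

\begin{lemma}\label{Lbar}
For every $b>0$ there is an integer $m_0(b)\ge1$ with the following property. If $m\ge m_0(b)$ is an integer and $L$ is sufficiently large, depending on $b$ and $m$, then no map of degree one in $\mathcal H$ satisfies
\[
\hD=(2m+1)^2\pi^2\quad\text{and}\quad\hB\le b .
\]
\end{lemma}

\begin{proof}
Suppose that such maps exist for some $m$ and a sequence $L_n\to\infty$, and apply Proposition~\ref{Plim}. We show that $m$ is bounded in terms of $b$. The implied constants below depend only on $b$.

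The oscillation of $p$ is at most $\sqrt b$, and $0\le\int p^2-(\int p)^2\le b$. Thus, if $m$ is large,
\[
p=(2m+1)\pi+O(1)>0,\qquad \int_0^1p=(2m+1)\pi+O(m^{-1}).
\]
Let $\gamma$ be the curve in Proposition~\ref{Plim}(ii), and let $W=\gamma\times\gamma'$. Then $|W|=p$ and $\int|W'|^2\le b$. Hence the angle between $W(t)$ and $e=W(0)/|W(0)|$ is $O(m^{-1})$. Since $\gamma\perp W$, we also have $\langle\gamma,e\rangle=O(m^{-1})$. The longitude of $\gamma$ about the axis $e$ therefore has derivative
\[
\frac{\langle W,e\rangle}{1-\langle\gamma,e\rangle^2}=p\left(1+O(m^{-2})\right).
\]
Its total increment is $(2m+1)\pi+O(m^{-1})$. This increment lies in $2\pi\Z$ because $\gamma$ is closed, which is impossible for large $m$.
\end{proof}

We next construct the paths. Only the case $k=0$ is needed for Theorem~\ref{T1}. Set
\[
b_k=48\pi^2(k+1)^2 .
\]

\begin{proposition}\label{Ppath}
Fix an integer $k\ge0$. For all large $L$ there is a path in $\mathcal X_1$ on which $\hB<b_k$, and whose endpoints $u^\pm$ satisfy
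\[
\hB(u^\pm)\to0,\qquad \hD(u^+)\to4\pi^2(k+1)^2,\qquad \hD(u^-)\to4\pi^2k^2
\]
as $L\to\infty$. If $\theta=0$, the path also lies in $\mathcal X_2$. If $k=0$, then $\langle\gamma_{u^+}(0),\gamma_{u^+}(1/2)\rangle<0$.
\end{proposition}

\begin{proof}
Constants may depend on $k$. We use the holomorphic coordinate $w=(u_1+iu_2)/(1+u_3)$ on $\Sp$. In this coordinate $\sigma_1$ is $w\mapsto1/w$, $\sigma_2$ is $w\mapsto1/\bar w$, and the rotation $\mathsf R_\varphi$ about $e_3$ is $w\mapsto e^{i\varphi}w$.

\smallskip\noindent\textbf{Step 1.} The bubbles.

For $0<a<\pi$, consider on the cylinder $\C/2\pi i\Z$ the function
\[
w_a(z)=\frac{\sinh\frac12(z+ia)}{\sinh\frac12(z-ia)} .
\]
It is a M\"obius function of $e^z$, so it has energy $4\pi$ as a map to $\Sp$. It satisfies $w_a(-z)=1/w_a(z)$ and $w_a(\bar z)=1/\overline{w_a(z)}$. For $\pm x\ge1$,
\[
w_a=\exp\Big(\pm ia\pm2i\sum_{n\ge1}\frac{\sin na}{n}\,e^{\mp nz}\Big).
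\]
Multiply the series by an even cutoff function of $x$, with uniformly bounded derivatives, which is $1$ for $|x|\le L/4$ and $0$ for $|x|\ge L/4+1$. Call the resulting map $\omega_a$. It has the same two symmetries, and it is constant for $\pm x\ge L/4+1$, with coordinate $e^{\pm ia}$. The fields $\tau(\omega_a)$ and $\Psi(\omega_a)$ are supported in the two cutoff bands, where they are bounded by $Ce^{-L/4}\sin a$.

Put $\nu_a=|d\omega_a|+|\langle\omega_a,e_3\rangle|$. Then $\|\nu_a\|_2\le C$, and $\nu_a\le Ce^{-|x|}\sin a$ for $|x|\ge1$. As $a\to0$, respectively $a\to\pi$, the function $\nu_a$ tends to zero uniformly outside any neighbourhood of $0$, respectively $i\pi$. Hence
\[
N(a)=\|(1+|x|)\nu_a\|_1+\|x\nu_a\|_2
\]
is bounded and tends to zero as $a\to0$, uniformly in $L$.

\smallskip\noindent\textbf{Step 2.} Closing up the ends.

For $|t|\le1/2$ let $f(t)=3t|t|-2t^3$. Then
\[
f(\pm\tfrac12)=\pm\tfrac12,\qquad f'(t)=6|t|(1-|t|),\qquad |f''|\le6,\qquad\int_{-1/2}^{1/2}(f'')^2=12 .
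\]
Let $h$ be $x$ times the sum of the two cutoffs $\chi_\rho$ centred at $0$ and $i\pi$. By \eqref{xchi}, we can choose $\rho=\rho(L)$ so that $\|h\|_{H^2}\le L^{-1}$, while $|dh|\le C$. For $0\le s\le1$ and $|x|\le L/2$, define
\[
\ell=2\pi(k+1)-2a,\qquad
\varphi=\ell\left((1-s)f\Big(\frac xL\Big)+s\,\frac{x-h}{L}\right),\qquad
u_{a,s}=\mathsf R_\varphi\omega_a .
\]
Near $x=\pm L/2$ this map is independent of $y$, with coordinate $e^{i(\varphi\pm a)}$. Since $\ell+2a\in2\pi\Z$, the values and first derivatives agree at the two ends. Thus $u_{a,s}\in\mathcal H$ for every $\theta$, and it depends continuously on $(a,s)$.

The function $\varphi$ is odd in $x$ and even in $y$, so $u_{a,s}$ has the required symmetries. Its degree is one, since it takes the value $w=0$ only at $z=-ia$, with local degree one.

The Killing field $V(\omega)=e_3\times\omega$ satisfies $\nabla V=\langle\omega,e_3\rangle J$. Differentiation gives
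\begin{align*}
\mathsf R_{-\varphi}\Psi(u_{a,s})&=\Psi(\omega_a)+\varphi_xV+\varphi_yJV,\\
\mathsf R_{-\varphi}\tau(u_{a,s})&=\tau(\omega_a)+(\Delta\varphi)V+2\nabla_{d\omega_a(\operatorname{grad}\varphi)}V+|d\varphi|^2\nabla_VV .
\end{align*}
Since $|d\varphi|\le C(|x|L^{-2}+sL^{-1})\le C$, we obtain
\begin{equation}\label{taupath}
|\tau(u_{a,s})|\le\frac{\ell(1-s)}{L^2}\Big|f''\Big(\frac xL\Big)\Big|+\mathcal E,\qquad
\mathcal E=\frac{\ell s}{L}|\Delta h|+|\tau(\omega_a)|+C|d\varphi|\,\nu_a .
\end{equation}

\smallskip\noindent\textbf{Step 3.} The middle part of the path.

Let $s=\kappa/L$ with $0<\kappa\le1$. Then $L^2|d\varphi|\le C(|x|+\kappa)$, and hence
\[
L^2\|\mathcal E\|_1\le C(L^{-1}+N(a)),\qquad L^2\|\mathcal E\|_2\le C(L^{-1}+N(a)+\kappa).
\]
Squaring \eqref{taupath} and integrating, we find
\begin{equation}\label{middle}
\hB(u_{a,\kappa/L})\le12\ell^2\Big(1-\frac\kappa L\Big)+\frac{C_1}{L}\left(L^{-1}+N(a)+\kappa^2\right),
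\end{equation}
where $C_1$ depends only on $k$. Note that $12\ell^2\le b_k$.

Fix $\kappa$ with $C_1\kappa\le1$, and then fix $a_0>0$ such that $C_1N(a)\le\kappa$ for $a\le a_0$. If $a\le a_0$ and $L\ge C_1/\kappa$, the right-hand side of \eqref{middle} is at most $b_k-(b_k-3)\kappa/L$. If $a\ge a_0$, it is at most $12(2\pi(k+1)-2a_0)^2+C/L$. Thus, for large $L$, we have $\hB(u_{a,\kappa/L})<b_k$ for all $a\in(0,\pi)$.

\smallskip\noindent\textbf{Step 4.} The ends of the path.

Fix $L$, and let $a\to0$ or $a\to\pi$. Then $\ell$ tends to $\ell_*=2\pi(k+1)$ or $\ell_*=2\pi k$, respectively. The form $d\varphi$ is continuous and vanishes at $0$ and $i\pi$. Hence $\||d\varphi|\nu_a\|_2\to0$, uniformly in $s$. By \eqref{taupath},
\[
\hB(u_{a,s})^{1/2}\le\ell_*\left(\sqrt{12}\,(1-s)+sL^{-1/2}\right)+o(1),
\]
uniformly in $s$. The formula for $\Psi(u_{a,s})$ gives
\[
\hD(u_{a,1})\longrightarrow\ell_*^2\left(1+\frac{\|dh\|_2^2}{2\pi L}\right).
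\]
We may therefore choose $a_+$ close to $0$ and $a_-$ close to $\pi$ so that $\hB(u_{a_\pm,s})<b_k$ for $\kappa/L\le s\le1$, and so that the maps $u^\pm=u_{a_\pm,1}$ have the stated limits as $L\to\infty$. The required path is the image of the polygon
\[
(a_+,1)\longrightarrow(a_+,\kappa/L)\longrightarrow(a_-,\kappa/L)\longrightarrow(a_-,1).
\]

Finally, $\varphi=0$ on $\{x=0\}$, so $[u_{a,1}](0)\to e_1$ as $a\to0$. If $k=0$, then $u_{a,1}=-e_1$ on $\{x=L/2\}$. This gives the last assertion when $a_+$ is small enough.
\end{proof}

For the rest of this section take $k=0$. Let $c(L,\theta)$ be the infimum of $\max\hB$ over the paths in $\mathcal X_1$ from $u^+$ to $u^-$. By Proposition~\ref{Ppath},
\begin{equation}\label{upper}
c(L,\theta)<48\pi^2 .
\end{equation}
Put $d_*=(2m_0(48\pi^2)+1)^2\pi^2\ge9\pi^2$. For large $L$ we have $\hD(u^\pm)<d_*$. By Lemma~\ref{Lbar}, every path from $u^+$ to $u^-$ then satisfies
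\begin{equation}\label{trap}
\max\hB\le48\pi^2\quad\Longrightarrow\quad\max\hD<d_* .
\end{equation}

\begin{lemma}\label{Llow}
We have $c(L,\theta)\to48\pi^2$ as $L\to\infty$, uniformly in $\theta$.
\end{lemma}

\begin{proof}
Let $L_n\to\infty$, let $\theta_n$ be arbitrary, and put $c_n=c(L_n,\theta_n)$. Choose paths with $\max\hB\le\min\{c_n+1/n,48\pi^2\}$. By \eqref{trap}, Proposition~\ref{Plim} applies, after passing to a subsequence, to any sequence of maps taken from these paths. Consider the continuous functions
\[
\mu(u)=\min|P_u|,\qquad q(u)=\langle\gamma_u(0),\gamma_u(1/2)\rangle .
\]
Propositions~\ref{Plim}(i) and~\ref{Ppath} show that $\mu(u^+)\to2\pi$, $\mu(u^-)\to0$ and $q(u^+)<0$.

Fix $\eta\in(0,2\pi)$. For large $n$, let $u_n$ be the first point of the $n$-th path, starting from $u^+$, at which $\mu=\eta$. By symmetry, $\gamma_u(0)$ and $\gamma_u(1/2)$ lie on the axis $\R e_1$ for every $u\in\mathcal X_1$. Hence Proposition~\ref{Plim}(ii) shows that $|q|\to1$ uniformly on the parts of the paths where $\mu\ge\eta$. By continuity, $q(u_n)\to-1$.

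Any limit curve $\gamma$ of the maps $u_n$ therefore passes through two antipodal points. Its speed $p$ satisfies $\int p\ge2\pi$ and $\min p=\eta$. Shift the parameter so that $p(0)=p(1)=\eta$. Then
\[
2\pi-\eta\le\int_0^1(p-\eta)\,dt=\int_0^1\Big(\frac12-t\Big)p'\,dt\le\Big(\frac1{12}\int_0^1(p')^2\Big)^{1/2}.
\]
By Proposition~\ref{Plim}(i), $\liminf c_n\ge12(2\pi-\eta)^2$. We let $\eta\to0$ and use \eqref{upper}.
\end{proof}

We can now finish the proof of Theorem~\ref{T1}. For large $L$, Proposition~\ref{Pmp} applies with $\delta=2\pi d_*/L$, by \eqref{upper}, \eqref{trap}, Lemma~\ref{Llow} and the fact that $\hB(u^\pm)\to0$. It gives a smooth biharmonic map $u$ with
\[
\hB(u)=c(L,\theta)>0,\qquad\hD(u)\le d_*,\qquad\deg u\in\{0,1\}.
\]

Suppose that $\deg u=0$. Since $B(u)+D(u)=O(L^{-1})$, Lemma~\ref{Lreg} shows that $u=\gamma(x/L)$ for a biharmonic map $\gamma\colon\R/\Z\to\Sp$. This map satisfies $\int|\gamma'|^2\le d_*$ and $\int|\tau(\gamma)|^2=c(L,\theta)$. By Lemma~\ref{Lfin} with $K=d_*+48\pi^2$, the number $c(L,\theta)$ belongs to a finite set which does not depend on $L$ or $\theta$. Such a set misses some interval $(48\pi^2-\varepsilon,48\pi^2)$. For large $L$, this contradicts \eqref{upper} and Lemma~\ref{Llow}.

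Hence $\deg u=1$. Moreover, $E_2(u)=\pi c(L,\theta)L^{-3}$, and $E(u)=4\pi+D(u)/2$ by \eqref{deg}. This proves Theorem~\ref{T1}.\qed

\section{Other homotopy classes and multiplicity of solutions}

\begin{proof}[Proof of Corollaries \ref{C1} and \ref{C2}]
For an integer $d\ge1$, the map $z\mapsto d\cdot z$ induces a homothetic covering $T_{L,\theta}\to T_{dL,d\theta}$ of degree $d$. If $dL\ge L_0$, its composition with the map of Theorem~\ref{T1} is proper biharmonic of degree $d$. A reflection of $\Sp$ changes the degree to $-d$. Since every flat torus is homothetic to one with $L\ge\sqrt3\,\pi$, this proves Corollary~\ref{C2}.

If $L\ge L_0$, we have obtained all non-zero degrees. In degree zero we use the well-known map
\[
u=\frac1{\sqrt2}\Big(\cos\frac{2\pi x}{L},\ \sin\frac{2\pi x}{L},\ 1\Big),
\]
which satisfies \eqref{EL} and is not harmonic. Homotopy classes of maps from a torus to $\C P^n$ are classified by the degree. The totally geodesic embedding $\C P^1\subset\C P^n$ preserves both the degree and proper biharmonicity. Corollary~\ref{C1} follows.
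\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\theta=0$ and $b>0$, and put $k=m_0(b)$. We claim that, for all large $L$, there is a biharmonic map of degree one with $b\le\hB<b_k$.

Let $u^\pm\in\mathcal X_2$ be given by Proposition~\ref{Ppath} for this $k$. Let $c$ be the infimum of $\max\hB$ over the paths in $\mathcal X_2$ which join them. Every such path crosses the level $\hD=(2k+1)^2\pi^2$. Hence Lemma~\ref{Lbar} and Proposition~\ref{Ppath} give
\[
\max\hB(u^\pm)<b\le c<b_k
\]
for large $L$. Take $m\ge\max\{m_0(b_k),k+1\}$. By Lemma~\ref{Lbar} again, the paths with $\max\hB\le b_k$ lie in $\{\hD<(2m+1)^2\pi^2\}$. Proposition~\ref{Pmp} now yields an $S_2$-invariant biharmonic map $u$ with $\hB(u)=c$, $D(u)=O(L^{-1})$ and $\deg u\in\{0,1\}$.

If $\deg u=0$, then $u_y=0$ by Lemma~\ref{Lreg}. The symmetry then forces $u$ to take values in the equator, so $u=(\cos\varphi(x),\sin\varphi(x),0)$ with $\varphi'$ periodic. The biharmonic equation becomes $\varphi''''=0$. Thus $\varphi'$ is constant and $u$ is harmonic, which contradicts $c>0$. This proves the claim.

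Apply the claim $N$ times, starting with $b=1$ and replacing $b$ by $b_k$ at each step. For large $L$ we obtain $N$ proper biharmonic maps of degree one whose bienergies lie in pairwise disjoint intervals.
\end{proof}

\end{document}
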